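\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\smallskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak compactness in $L$-embedded spaces]{On weak compactness and strong generation in $L$-embedded Banach spaces}
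\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space is \emph{strongly weakly compactly generated} (SWCG) if the multiples of one weakly compact set approximate all its weakly compact sets in norm. We prove that every separable $L$-embedded Banach space is isometric to a subspace of a separable SWCG space, although it need not be SWCG itself. In particular, it has Kwapie\'n's property (K). We also extend the Dunford--Pettis theorem on uniform integrability to these spaces, in an exact quantitative form.
\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.}
This paper, including its proofs, was produced by an AI system.

\tableofcontents

\section{Introduction}

A central question about $L$-embedded Banach spaces is how much of the theory of $L_1$ follows from the shape of the bidual alone. The basic result on weak compactness in $L_1[0,1]$ is the Dunford--Pettis theorem: a bounded set is relatively weakly compact exactly when it is uniformly integrable. One consequence is that all weakly compact sets are approximated by multiples of a single one, the unit ball of $L_\infty$. Does an arbitrary separable $L$-embedded space have a notion of uniform integrability that detects weak compactness? Can its weakly compact sets be approximated by multiples of a single one, if necessary inside a larger space?

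Positive answers are known when an order or an algebraic structure is available. Akemann \cite{Ake} described the weakly compact subsets of preduals of von Neumann algebras. Hamhalter, Kalenda, Peralta, and Pfitzner \cite{HKPP} determined which preduals of JBW$^*$-triples are strongly generated, and proved that the usual measures of weak non-compactness agree in all such preduals. General $L$-embedded spaces are known to be weakly sequentially complete \cite{God}, also quantitatively \cite{KPS}, and to have Pe\l czy\'nski's property (V$^*$) \cite{PfV}; the separable ones have property (X) \cite{PfX}. Property (V$^*$) does characterize weak compactness, but it requires testing against every weakly unconditionally Cauchy series in the dual. It is too weak for our purposes: Kania and K\k{a}kol \cite{KK} exhibit separable spaces with (V$^*$) which fail Kwapie\'n's property (K), and therefore embed into no strongly generated space.

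Here we answer both questions affirmatively. As far as we know they were open, and so was the weaker question of whether separable $L$-embedded spaces have property (K). We recall the definitions before stating the results.

\subsection{$L$-embedded spaces}
A Banach space $X$ is \emph{$L$-embedded} if it is the range of a linear projection $P$ on $X^{**}$ satisfying $\|z\|=\|Pz\|+\|z-Pz\|$ for every $z$. In that case $\dist(z,X)=\|z-Pz\|$, and
\begin{equation}\label{eq:L}
\|x-z\|=\|x-Pz\|+\dist(z,X)\quad\text{for all }x\in X,\ z\in X^{**}.
\end{equation}
Reflexive spaces, preduals of von Neumann algebras, the spaces $H^1$ and $L_1/H^1_0$, and duals of $M$-embedded spaces belong to this class. Our reference for the subject is \cite[Chapter IV]{HWW}.

\subsection{Strong generation and weak non-compactness}
Following Schl\"uchtermann and Wheeler \cite{SW}, a Banach space $Z$ is \emph{strongly weakly compactly generated} (SWCG) if there is a weakly compact $G\sbs Z$ with the following property: for each weakly compact $L\sbs Z$ and each $\eps>0$, some $n\in\N$ satisfies
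\[L\sbs nG+\eps B_Z.\]
A Banach space has \emph{property (K)} \cite{KP} if each weak$^*$ null sequence in its dual has a convex block subsequence tending to zero uniformly on weakly compact sets. Subspaces of SWCG spaces have property (K) \cite[Corollary 2.3]{AR}, but they need not be SWCG \cite{MS}.

For a non-empty bounded set $A\sbs X$, put
\[\wk_X(A)\coloneqq\sup\big\{\dist(z,X)\colon z\in\overline{A}^{w^*}\big\},\]
where the closure is taken in $X^{**}$. This number vanishes exactly when $A$ is relatively weakly compact. It is at most the \emph{De Blasi measure} $\omega_X(A)$, the infimum of those $\eps$ for which $A\sbs W+\eps B_X$ with $W\sbs X$ weakly compact.

\subsection{Main results}
The first theorem answers the second question above.

\begin{thmA}[Proved as Theorem \ref{thm:embedding} in \S\ref{sec:embedding}]
Every separable closed subspace of an $L$-embedded Banach space is linearly isometric to a subspace of a separable SWCG space. In particular, it has property \textup{(K)}.
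\end{thmA}

The larger space cannot be avoided: Proposition \ref{prop:example} gives a separable $L$-embedded space that is not SWCG.

To formulate uniform integrability using only the norm, we consider the \emph{midpoint defect}
\[\rho_x(a)\coloneqq\frac{\|x+a\|+\|x-a\|}{2}-\|x\|,\]
which measures how far $a$ is from lying metrically between $-x$ and $x$. In the real space $L_1[0,1]$, if $x$ is the constant $t>0$, then $\rho_x(a)=\int(|a|-t)^+$.

\begin{thmB}[Proved as Theorem \ref{thm:DP} and Corollary \ref{cor:general} in \S\ref{sec:DP}]
Let $X$ be an $L$-embedded Banach space. Every non-empty bounded $A\sbs X$ satisfies
\[\wk_X(A)=\inf_{x\in X}\sup_{a\in A}\rho_x(a).\]
If $X$ is separable, then there is a dense $G_\delta$ set of vectors $e\in X$ such that
\[\wk_X(A)=\lim_{t\to\infty}\sup_{a\in A}\rho_{te}(a)\]
holds for all non-empty bounded $A\sbs X$ simultaneously.
\end{thmB}

Thus a generic vector plays the role of a control measure. The corresponding quantitative Dunford--Pettis theorem for $L_1$-spaces can be found in \cite[Section 7]{KKS}. Theorem B also gives a formula for the De Blasi measure in the predual of a semifinite von Neumann algebra in terms of the trace (Corollary \ref{cor:trace}). Such a formula was asked for in \cite[Question 12.1]{HKPP}.

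Let us sketch the argument. In $L_1$ both theorems come from truncating functions, and the difficulty is to find a substitute for truncation. We work with \emph{types}, that is, pointwise limits of distance functions $\|\cdot-a\|$. Identity \eqref{eq:L} says that the distance to a point of the bidual is a \emph{cone}, by which we mean a function of the form $\|\cdot-y\|+c$. We deduce in \S\ref{sec:cones} that below every type $\tau$ there is a largest cone $\|\cdot-b(\tau)\|+\sigma(\tau)$. One may think of $b(\tau)$ as an abstract version of the biting limit of Brooks and Chacon \cite{BC}, and of $\sigma(\tau)$ as the mass lost by concentration. A related abstraction of convergence in measure was developed by Pfitzner \cite{PfM}.

The map $b$ is in general not weakly continuous, but each of its jumps is bounded by the corresponding jump of $\sigma$. In \S\ref{sec:truncation} we prove a selection lemma which removes all jumps of such a map, at a total cost no greater than the maximum of $\sigma$. The correction is nonlinear in the dual variable, so it takes place in $C(B_{X^*})$. The outcome is that every bounded $A\sbs X$ lies within $\wk_X(A)$ of a weakly compact subset of $C(B_{X^*})$. Theorem A follows by amalgamating countably many of these approximations over $X$, and Theorem B by a Baire category argument.

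\section{Preliminaries}
This section collects standard facts and reduces our problems to separable spaces. Scalars are real, subspaces are closed, and bounded sets are assumed non-empty. Theorem B applies to complex spaces as well, since passing to the underlying real space preserves both $L$-embeddedness and $\wk_X$. If $Y$ is a subspace of $X$, we identify $Y^{**}$ with $Y^{\perp\perp}\sbs X^{**}$.

\subsection{Weakly compact sets}
We use the following three facts.
\begin{itemize}
\item[(W1)] If $W$ is a weakly compact subset of a separable Banach space $C$, there are a separable reflexive space $R$ and a bounded operator $T\colon R\to C$ with $W\sbs T(B_R)$ \cite{DFJP}.
\item[(W2)] If $L$ is a weakly compact subset of an $\ell_1$-sum $(\sum_j E_j)_{\ell_1}$, then $\sup_{u\in L}\sum_{j>J}\|u_j\|\to0$ as $J\to\infty$.
\item[(W3)] If $X$ is a subspace of $Z$, $W\sbs Z$ is weakly compact, and $A\sbs X\cap(W+\eta B_Z)$, then $\wk_X(A)\le2\eta$.
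\end{itemize}
Fact (W2) is the classical gliding hump argument: otherwise $L$ would contain a sequence equivalent to the basis of $\ell_1$. For (W3), given $z\in\overline A^{w^*}\sbs X^{\perp\perp}$, pick $w\in W$ with $\|z-w\|\le\eta$. Testing against $X^\perp$ gives $\dist(w,X)\le\eta$, so $\dist(z,X)\le2\eta$.

\subsection{The midpoint defect}
The function $\rho_x(a)$ is non-negative, $2$-Lipschitz in $x$, and convex in $a$, and $\rho_x(0)=0$. Hence $\rho_{tx}(a)=t\rho_x(a/t)$ is non-increasing in $t>0$. The formula defining $\rho_x$ also makes sense on $X^{**}$, where it gives a weak$^*$ lower semicontinuous function. If $X$ is $L$-embedded, \eqref{eq:L} shows that $\rho_x(z)=\rho_x(Pz)+\dist(z,X)\ge\dist(z,X)$. Therefore
\begin{equation}\label{eq:easy}
\wk_X(A)\le\sup_{a\in A}\rho_x(a)\quad\text{for all }x\in X\text{ and all bounded }A\sbs X.
\end{equation}

\subsection{Types and cones}
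Let $X$ be separable. For $a\in X$ write $\tau_a(x)\coloneqq\|x-a\|$. The space $\T$ of \emph{types}, introduced by Krivine and Maurey \cite{KM}, is the closure of $\{\tau_a\colon a\in X\}$ in the product space $\R^X$. Types are non-negative and $1$-Lipschitz. Consequently $\T$ is separable and metrizable, the sets $\{\tau\colon\tau(0)\le r\}$ are compact, and $\T$ is locally compact. For bounded $A\sbs X$ we denote by $\T(A)$ the closure of $\{\tau_a\colon a\in A\}$, which is compact.

A \emph{cone} is a function $\kappa_{y,c}(x)\coloneqq\|x-y\|+c$ on $X$, where $y\in X$ and $c\ge0$. Evaluation at $y'$ and the triangle inequality give
\begin{equation}\label{eq:order}
\kappa_{y,c}\le\kappa_{y',c'}\iff\|y-y'\|\le c'-c.
\end{equation}

\subsection{Separable $L$-embedded subspaces}
A subspace $Y$ of $X$ is an \emph{ideal} if there is a linear contraction $\phi\colon Y^*\to X^*$ with $\phi(f)|_Y=f$ for all $f\in Y^*$. Every separable subspace of a Banach space lies in a separable ideal \cite{SY}. The closure of an increasing union of ideals $Y_n$ is an ideal, as one sees by taking a pointwise weak$^*$ cluster point of the maps $f\mapsto\phi_n(f|_{Y_n})$.

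We need to know that ideals inherit $L$-embeddedness. This is listed as unknown in \cite[Section 5]{RZ}, so we give a proof. It is used only when the ambient space is non-separable.

\begin{lemma}\label{lem:ideal}
Let $Y$ be an ideal in an $L$-embedded space $X$. Then $Y$ is $L$-embedded, and $\wk_Y(A)=\wk_X(A)$ for all bounded $A\sbs Y$.
\end{lemma}

\begin{proof}
The adjoint $\pi\coloneqq\phi^*$ is a contractive projection of $X^{**}$ onto $Y^{\perp\perp}$. For $z\in Y^{\perp\perp}$ and $n\ge0$, put $z_n\coloneqq(\pi P)^nz$ and $d_n\coloneqq\|z_n-Pz_n\|$. Then
\[\|z_{n+1}\|\le\|Pz_n\|=\|z_n\|-d_n\quad\text{and}\quad\|z_n-z_{n+1}\|=\|\pi(z_n-Pz_n)\|\le d_n.\]
So $\sum_nd_n\le\|z\|$, and $(z_n)$ converges in norm to some $z_\infty$. Since $\dist(z_n,X)=d_n\to0$, we have $z_\infty\in X\cap Y^{\perp\perp}=Y$. The map $z\mapsto z_\infty$ is linear and fixes $Y$, and
\[\|z_\infty\|+\|z-z_\infty\|\le\|z_\infty\|+\sum_nd_n\le\|z\|.\]
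Hence $Y$ is $L$-embedded. By \cite[Theorem IV.1.2]{HWW}, any $L$-embedded subspace $Y$ of $X$ satisfies $P(Y^{\perp\perp})=Y$. Thus $\dist(z,Y)=\dist(z,X)$ for $z\in Y^{\perp\perp}$, which gives the last assertion.
\end{proof}

\section{The largest cone below a type}\label{sec:cones}
The aim of this section is the following decomposition of types, together with its continuity properties.

\begin{theorem}\label{thm:cone}
Let $X$ be separable and $L$-embedded. For every $\tau\in\T$ there is a largest cone below $\tau$, which we denote by $\kappa_{b(\tau),\sigma(\tau)}$. If $\tau_{a_n}\to\tau$, then $(a_n)$ has a weak$^*$ cluster point $z\in X^{**}$ with $Pz=b(\tau)$ and $\dist(z,X)=\sigma(\tau)$.
\end{theorem}

In particular, $b(\tau_a)=a$ and $\sigma(\tau_a)=0$ for $a\in X$, and $\|b(\tau)\|+\sigma(\tau)\le\tau(0)$ for all $\tau$. We first show that a lower bound by a cone survives weak$^*$ limits along a suitable subsequence. This is a variant of a familiar argument on $\ell_1$-types going back to Maurey \cite{Mau}.

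\begin{lemma}\label{lem:hump}
Let $(a_n)$ be a bounded sequence in a separable Banach space $X$, and let $\kappa$ be a cone with $\liminf_n\|x-a_n\|\ge\kappa(x)$ for all $x\in X$. Then $(a_n)$ has a subsequence all of whose weak$^*$ cluster points $z$ satisfy $\|x-z\|\ge\kappa(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
After a translation, $\kappa=\kappa_{0,c}$. By homogeneity, the functions
\[F_n(x,\lambda)\coloneqq\|x+\lambda a_n\|-\|x\|-\lambda c\]
satisfy $\liminf_nF_n\ge0$ at each point of $X\times[0,1]$. They are equi-Lipschitz, so the same holds uniformly on compact sets. Let $(x_j)$ be dense in $X$. Choose $n_1<n_2<\cdots$ recursively so that
\[F_{n_k}\ge-2^{-k}\quad\text{on}\quad\Big(\{x_1,\dots,x_k\}+\sum_{i<k}[0,1]a_{n_i}\Big)\times[0,1].\]
If $j\le k\le l$ and $\lambda_k,\dots,\lambda_l\ge0$ have sum $1$, then adding one term at a time gives
\[\Big\|x_j+\sum_{i=k}^l\lambda_ia_{n_i}\Big\|\ge\|x_j\|+c-2^{1-k}.\]
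By the Hahn--Banach theorem, some $f\in B_{X^*}$ satisfies $f(x_j+a_{n_i})\ge\|x_j\|+c-2^{1-k}$ for all $i\ge k$. So every weak$^*$ cluster point $z$ of $(a_{n_i})$ has $\|x_j+z\|\ge\|x_j\|+c-2^{1-k}$. Let $k\to\infty$ and use the density of $(-x_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\tau_{a_n}\to\tau$. The sequence $(a_n)$ is bounded because $\|a_n\|\to\tau(0)$. If $z$ is any of its weak$^*$ cluster points, \eqref{eq:L} and the weak$^*$ lower semicontinuity of the norm give
\begin{equation}\label{eq:below}
\kappa_{Pz,\dist(z,X)}=\|\cdot-z\|\le\tau.
\end{equation}
So there are cones below $\tau$. Let $\sigma\le\tau(0)$ be the supremum of the numbers $c$ such that $\kappa_{y,c}\le\tau$ for some $y$, and pick cones $\kappa_{y_j,c_j}\le\tau$ with $c_j\to\sigma$.

Apply Lemma \ref{lem:hump} to each of these cones in turn and diagonalize. We get a subsequence $(a_n')$ whose cluster points $z$ all satisfy, by \eqref{eq:L} and \eqref{eq:order},
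\[\|y_j-Pz\|\le\dist(z,X)-c_j\quad\text{for all }j.\]
Also $\dist(z,X)\le\sigma$ by \eqref{eq:below}. It follows that $(y_j)$ converges to some $b\in X$, and that every cluster point $z$ of $(a_n')$ has $Pz=b$ and $\dist(z,X)=\sigma$. In particular, $\kappa_{b,\sigma}\le\tau$.

Finally, let $\kappa\le\tau$ be any cone. Lemma \ref{lem:hump}, applied to $(a_n')$, produces a cluster point $z$ of $(a'_n)$ with $\kappa\le\|\cdot-z\|=\kappa_{b,\sigma}$. Thus $\kappa_{b,\sigma}$ is the largest cone below $\tau$. By \eqref{eq:order}, this determines $b$ and $\sigma$ independently of $(a_n)$.
\end{proof}

The first item below is the control of the jumps of $b$ by those of $\sigma$.

\begin{proposition}\label{prop:jumps}
Let $X$ be separable and $L$-embedded.
\begin{enumerate}
\item\label{it:usc} For every $f\in B_{X^*}$, the function $\sigma+f\circ b$ is upper semicontinuous on $\T$. In particular, so is $\sigma$.
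\item\label{it:max} For every bounded $A\sbs X$, we have $\wk_X(A)=\max\{\sigma(\tau)\colon\tau\in\T(A)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{it:usc}: Let $\tau_n\to\tau$. Passing to a subsequence, it suffices to treat the case where $\sigma(\tau_n)\to c$ and $f(b(\tau_n))$ converges. Let $z$ be a weak$^*$ cluster point of the bounded sequence $(b(\tau_n))$. From $\|x-b(\tau_n)\|+\sigma(\tau_n)\le\tau_n(x)$ we obtain $\|x-z\|+c\le\tau(x)$ for all $x\in X$. By \eqref{eq:L}, this says that the cone $\kappa_{Pz,\dist(z,X)+c}$ lies below $\tau$, and hence below $\kappa_{b(\tau),\sigma(\tau)}$. Therefore
\[\|z-b(\tau)\|=\|Pz-b(\tau)\|+\dist(z,X)\le\sigma(\tau)-c.\]
Consequently $\lim_n\big(\sigma(\tau_n)+f(b(\tau_n))\big)=c+z(f)\le\sigma(\tau)+f(b(\tau))$.

\eqref{it:max}: The maximum exists by \eqref{it:usc}, and it is at most $\wk_X(A)$ by the second assertion of Theorem \ref{thm:cone}. Conversely, let $z$ be the weak$^*$ limit of a net $(a_\alpha)$ in $A$. Along a subnet, $\tau_{a_\alpha}$ converges to some $\tau\in\T(A)$. Then \eqref{eq:below} holds, so $\dist(z,X)\le\sigma(\tau)$.
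\end{proof}

\begin{corollary}\label{cor:cofinal}
Let $X$ be separable and $L$-embedded. There are bounded sets $A_1,A_2,\ldots\sbs X$ with the following property: whenever $A\sbs X$ is bounded and $\wk_X(A)<\eps$, there are infinitely many $j$ with $A\sbs A_j$ and $\wk_X(A_j)<\eps$.
\end{corollary}

\begin{proof}
Take a countable base of $\T$ which consists of non-empty relatively compact open sets and is closed under finite unions. List it as $(U_j)$, with each member repeated infinitely often, and let $A_j\coloneqq\{a\in X\colon\tau_a\in U_j\}$. This set is bounded because $\tau\mapsto\tau(0)$ is bounded on $U_j$.

If $\wk_X(A)<\eps$, then by Proposition \ref{prop:jumps} the compact set $\T(A)$ lies in the open set $\{\sigma<\eps\}$. So $\T(A)\sbs U_j\sbs\overline{U_j}\sbs\{\sigma<\eps\}$ for infinitely many $j$. For these $j$ we have $A\sbs A_j$ and $\T(A_j)\sbs\overline{U_j}$, whence $\wk_X(A_j)<\eps$.
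\end{proof}

\section{\texorpdfstring{Weakly compact truncations in $C(B_{X^*})$}{Weakly compact truncations}}\label{sec:truncation}
We now construct the substitute for truncation. The ball $B_{X^*}$ carries its weak$^*$ topology, and $X$ is regarded as a subspace of $C(B_{X^*})$ in the usual way.

\begin{theorem}\label{thm:truncation}
Let $X$ be separable and $L$-embedded, and let $A\sbs X$ be bounded. There is a weakly compact set $W\sbs C(B_{X^*})$ such that
\[A\sbs W+\wk_X(A)\,B_{C(B_{X^*})}.\]
\end{theorem}

The work is done by the following selection lemma. For each fixed $k$, its hypothesis allows one to insert a continuous function between $g(\cdot)(k)-m$ and $g(\cdot)(k)+m$, by Hahn's classical insertion theorem. The point is to do so in a way that is also continuous in $k$.

\begin{lemma}\label{lem:selection}
Let $\Omega$ and $K$ be non-empty compact metrizable spaces, and let $g\colon\Omega\to C(K)$ and $m\colon\Omega\to[0,\infty)$ be bounded maps. Suppose that, for each $k\in K$, both functions
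\[\xi\mapsto m(\xi)\pm g(\xi)(k)\]
are lower semicontinuous. Then there is a weakly compact $W\sbs C(K)$ such that $g(\xi)\in W+m(\xi)B_{C(K)}$ for all $\xi\in\Omega$.
\end{lemma}

\begin{proof}
Composing with a continuous surjection from the Cantor set, we may assume that $\Omega=\{0,1\}^\N$. We shall construct a weakly continuous $\Phi\colon\Omega\to C(K)$ with $\|\Phi(\xi)-g(\xi)\|\le m(\xi)$, and take $W=\Phi(\Omega)$.

\step{1}{A scalar operation.}

For $w,u\in\R$ and $\delta\ge0$, let $M(w;u,\delta)$ be the median of $w-\delta$, $u$, and $w+\delta$. In words, $w$ is moved as close to $u$ as a step of length at most $\delta$ allows. The function $M$ is continuous, it is $1$-Lipschitz in $w$, and $|M(w;u,\delta)-w|\le\delta$. Moreover, for all $v,r\in\R$,
\begin{equation}\label{eq:funnel}
|w-v|\le r+\delta\ \text{ and }\ |u-v|\le r\quad\Longrightarrow\quad|M(w;u,\delta)-v|\le r.
\end{equation}
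Indeed, $w-\delta$ and $u$ are both at most $v+r$, while $w+\delta$ and $u$ are both at least $v-r$.

\step{2}{Definition of $\Phi$.}

The function $m$ is lower semicontinuous, being the average of two such functions. For $\xi\in\Omega$ and $n\ge0$, let $[\xi]_n$ be the set of points sharing their first $n$ coordinates with $\xi$. Fix a minimizer of $m$ in each of these cylinders, and write $\xi^n$ for the one chosen in $[\xi]_n$. Put
\[m_n(\xi)\coloneqq m(\xi^n)\quad\text{and}\quad\delta_n(\xi)\coloneqq m_{n+1}(\xi)-m_n(\xi)\ge0.\]
By lower semicontinuity $m_n(\xi)\uparrow m(\xi)$, so $\sum_n\delta_n(\xi)\le m(\xi)$. Define $T_n^\xi\colon C(K)\to C(K)$ by
\[(T_n^\xi h)(k)\coloneqq M\big(h(k);\,g(\xi^n)(k),\,\delta_n(\xi)\big).\]
This map is non-expansive at each point $k$, it moves every $h$ by at most $\delta_n(\xi)$, and it depends only on the first $n+1$ coordinates of $\xi$. For $N<L$,
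\[\big\|T_N^\xi\cdots T_{L}^\xi g(\xi)-T_N^\xi\cdots T_{L-1}^\xi g(\xi)\big\|\le\big\|T_L^\xi g(\xi)-g(\xi)\big\|\le\delta_L(\xi).\]
Hence the norm limit
\[\Psi_N(\xi)\coloneqq\lim_{L\to\infty}T_N^\xi T_{N+1}^\xi\cdots T_{L-1}^\xi g(\xi)\]
exists in $C(K)$. Set $\Phi\coloneqq\Psi_0$. Then $\|\Phi(\xi)-g(\xi)\|\le m(\xi)$, and
\begin{equation}\label{eq:head}
\Phi(\xi)=T_0^\xi\cdots T_{N-1}^\xi\Psi_N(\xi)\quad\text{for all }N\ge1.
\end{equation}

\step{3}{$\Phi$ is weakly continuous.}

Fix $\xi\in\Omega$, $k\in K$, and $\eta>0$. Write $v\coloneqq g(\xi)(k)$ and $\mu\coloneqq m(\xi)-\eta$. The two semicontinuity assumptions give $N\ge1$ such that
\begin{equation}\label{eq:near}
|g(\zeta)(k)-v|\le m(\zeta)-\mu\quad\text{for all }\zeta\in[\xi]_N.
\end{equation}
Let $\zeta\in[\xi]_N$ and $L>N$. Put $\theta\coloneqq m(\zeta)-m_L(\zeta)\ge0$, and define
\[w_L\coloneqq g(\zeta)(k),\qquad w_n\coloneqq M\big(w_{n+1};\,g(\zeta^n)(k),\,\delta_n(\zeta)\big)\quad(N\le n<L).\]
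We claim that
\[|w_n-v|\le m_n(\zeta)-\mu+\theta\quad\text{for }N\le n\le L.\]
For $n=L$ this is \eqref{eq:near}. If $N\le n<L$, then $\zeta^n\in[\zeta]_n\sbs[\xi]_N$, so \eqref{eq:near} gives $|g(\zeta^n)(k)-v|\le m_n(\zeta)-\mu$. The claim for $n$ therefore follows from the claim for $n+1$ by \eqref{eq:funnel}, with $r=m_n(\zeta)-\mu+\theta$.

Take $n=N$ and let $L\to\infty$, so that $\theta\to0$. Since $m_N(\zeta)=m_N(\xi)\le m(\xi)$, we obtain
\[|\Psi_N(\zeta)(k)-v|\le\eta\quad\text{for all }\zeta\in[\xi]_N.\]
The maps $T_0^\zeta,\dots,T_{N-1}^\zeta$ are the same for all such $\zeta$. By \eqref{eq:head}, it follows that $|\Phi(\zeta)(k)-\Phi(\xi)(k)|\le2\eta$ on $[\xi]_N$.

Thus $\Phi$ is continuous for the topology of pointwise convergence on $K$. As $\Phi$ is bounded and $\Omega$ is metrizable, the dominated convergence theorem shows that $\Phi$ is weakly continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
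Apply Lemma \ref{lem:selection} with
\[\Omega=\T(A),\qquad K=B_{X^*},\qquad g=b,\qquad m=\wk_X(A)-\sigma.\]
Both maps are bounded. Proposition \ref{prop:jumps}\eqref{it:max} gives $m\ge0$, and Proposition \ref{prop:jumps}\eqref{it:usc}, applied to $f$ and $-f$, gives the semicontinuity. For $a\in A$ we have $g(\tau_a)=a$ and $m(\tau_a)=\wk_X(A)$, so the resulting set $W$ is as required.
\end{proof}

\section{\texorpdfstring{Separable $L$-embedded spaces embed into SWCG spaces}{Separable L-embedded spaces embed into SWCG spaces}}\label{sec:embedding}
The space $C(B_{X^*})$ contains the approximations we need, but it has too many weakly compact sets of its own. We therefore attach the approximations to $X$ independently of each other, by the standard push-out construction.

\begin{theorem}\label{thm:embedding}
Every separable subspace of an $L$-embedded Banach space is linearly isometric to a subspace of a separable SWCG space. In particular, it has property \textup{(K)}.
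\end{theorem}

\begin{proof}
The second assertion follows from the first by \cite[Corollary 2.3]{AR}. A separable subspace lies in a separable ideal, so by Lemma \ref{lem:ideal} it is enough to embed a separable $L$-embedded space $X$.

\step{1}{Construction of the space $Z$.}

Let $C\coloneqq C(B_{X^*})$, which is separable, and let $(A_j)$ be given by Corollary \ref{cor:cofinal}. By Theorem \ref{thm:truncation} and (W1), there are separable reflexive spaces $R_j$ and operators $T_j\colon R_j\to C$ with
\[A_j\sbs T_j(B_{R_j})+\wk_X(A_j)B_C.\]
Let $X_j$ be the space $X\oplus R_j$ with the equivalent norm
\[\|(x,r)\|_j\coloneqq\|x+T_jr\|_C+2^{-j}\|r\|.\]
It contains $X=X\oplus\{0\}$ isometrically. Define
\[E\coloneqq\Big(\sum_jX_j\Big)_{\ell_1},\qquad E_0\coloneqq\Big\{(x_j)\in E\colon x_j\in X\text{ for all }j,\ \sum_jx_j=0\Big\},\qquad Z\coloneqq E/E_0.\]
The subspace $E_0$ is closed, and $Z$ is separable. The natural contractions $i_j\colon X_j\to Z$ agree on $X$. They are isometric there, because the coset $i_j(x)$ consists of the absolutely summable sequences in $X$ with sum $x$. We regard $X$ as a subspace of $Z$.

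Put $S_jr\coloneqq i_j(0,r)$ for $r\in R_j$. Since $\|a-S_jr\|\le\|(a,-r)\|_j$ for $a\in X$, we have
\begin{equation}\label{eq:absorb}
A_j\sbs S_j(B_{R_j})+\big(\wk_X(A_j)+2^{-j}\big)B_Z.
\end{equation}
Let $G$ be the image of the unit ball of the reflexive space $(\sum_jR_j)_{\ell_2}$ under the operator
\[(r_j)\mapsto\sum_j2^{-j}(1+\|S_j\|)^{-1}S_jr_j.\]
Then $G$ is weakly compact and absolutely convex, and each $S_j(B_{R_j})$ lies in a multiple of $G$. We show that $G$ strongly generates $Z$. Fix a non-empty weakly compact $L\sbs Z$ and $\eta>0$.

\step{2}{Reduction to a subset of $X$.}

The quotient maps $X_j\to X_j/X$ induce an operator $Q\colon Z\to(\sum_jX_j/X)_{\ell_1}$. By (W2), there is $J$ with $\sum_{j>J}\|(Qz)_j\|<\eta$ for all $z\in L$. Choose $\lambda>\sup_{z\in L}\|z\|$ and put
\[H\coloneqq2^J\lambda\sum_{j\le J}S_j(B_{R_j}).\]
This is a weakly compact subset of a multiple of $G$.

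Each $z\in L$ can be written as $\sum_ji_j(u_j)$ with $\sum_j\|u_j\|_j<\lambda$. For $j\le J$ write $u_j=(x_j,r_j)$, and note that $\|r_j\|\le2^J\lambda$. Since $\dist(u_j,X)=\|(Qz)_j\|$, we can choose $x_j\in X$ for $j>J$ so that $\sum_{j>J}\|u_j-x_j\|_j<\eta$. The series $x(z)\coloneqq\sum_jx_j$ converges absolutely in $X$, and
\[z-x(z)=\sum_{j\le J}S_jr_j+\sum_{j>J}i_j(u_j-x_j)\in H+\eta B_Z.\]
So the set $A\coloneqq\{x(z)\colon z\in L\}\sbs X$ satisfies
\begin{equation}\label{eq:two}
L\sbs A+H+\eta B_Z\quad\text{and}\quad A\sbs(L-H)+\eta B_Z.
\end{equation}

\step{3}{Approximation of $L$.}

The second inclusion in \eqref{eq:two} and (W3) give $\wk_X(A)\le2\eta$. By Corollary \ref{cor:cofinal}, there is $j$ with $A\sbs A_j$ and $\wk_X(A_j)+2^{-j}<3\eta$. Now \eqref{eq:absorb} and the first inclusion in \eqref{eq:two} yield
\[L\sbs S_j(B_{R_j})+H+4\eta B_Z\sbs nG+4\eta B_Z\]
for some $n\in\N$. Hence $Z$ is SWCG.
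\end{proof}

\subsection{Necessity of the larger space}
Mercourakis and Stamati \cite{MS} found a subspace of $L_1$ that is not SWCG. The following example, in the same spirit, shows that this can happen for an $L$-embedded space.

\begin{proposition}\label{prop:example}
There is a separable $L$-embedded Banach space that is not SWCG.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the countable set of finitely supported sequences $\gamma=(\gamma_n)_{n\ge1}$ of non-negative rationals with sum $1$. Let $X$ consist of those $x=(x_n)\in\ell_1(\ell_2(\Gamma))$ such that, for every $\gamma\in\Gamma$, the sequence $(x_n(\gamma))_n$ is a scalar multiple of $\gamma$. This subspace is defined by the equations $\gamma_px_n(\gamma)=\gamma_nx_p(\gamma)$, so it is weak$^*$ closed. It is therefore the dual of a quotient of $c_0(\ell_2(\Gamma))$. Quotients of $c_0$-sums of reflexive spaces are $M$-embedded, and duals of $M$-embedded spaces are $L$-embedded \cite[Section III.1]{HWW}. So $X$ is separable and $L$-embedded.

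Suppose that a weakly compact $G\sbs X$ strongly generates $X$. By (W2), $\delta_k\coloneqq\sup_{x\in G}\|x_k\|\to0$. Choose rationals $\eps_k\in(0,1)$ with $\eps_k\to0$ and $\delta_k/\eps_k\to0$. For $k\ge2$, let $\gamma^k\in\Gamma$ have entries $1-\eps_k$ and $\eps_k$ in places $1$ and $k$, and set
\[u^k\coloneqq(\gamma^k_n\,e_{\gamma^k})_n\in X,\]
where $(e_\gamma)$ is the unit vector basis of $\ell_2(\Gamma)$. The sequence $(u^k)$ differs by a norm null sequence from an orthonormal sequence in the first summand, so it is weakly null. Hence there are $N\in\N$ and $x^k\in NG$ with $\|u^k-x^k\|\le1/2$ for all $k\ge2$.

Write $(x_n^k(\gamma^k))_n=\alpha_k\gamma^k$. Then $|1-\alpha_k|\le\|u^k-x^k\|\le1/2$, and so
\[\eps_k/2\le\alpha_k\eps_k\le\|x_k^k\|\le N\delta_k.\]
This contradicts $\delta_k/\eps_k\to0$.
\end{proof}

\section{\texorpdfstring{A Dunford--Pettis theorem for $L$-embedded spaces}{A Dunford-Pettis theorem for L-embedded spaces}}\label{sec:DP}
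In this last section we show that inequality \eqref{eq:easy} is asymptotically sharp along a generic ray.

\begin{theorem}\label{thm:DP}
Let $X$ be separable and $L$-embedded. There is a dense $G_\delta$ set $D\sbs X$ such that
\[\wk_X(A)=\lim_{t\to\infty}\sup_{a\in A}\rho_{te}(a)\]
for every $e\in D$ and every bounded $A\sbs X$.
\end{theorem}

We combine Theorem \ref{thm:truncation} with the usual minimal usco argument for generic differentiability of convex functions (see \cite{Phe}). Recall that an \emph{usco} is an upper semicontinuous set-valued map with non-empty compact values. By Zorn's lemma, every usco contains a minimal one.

\begin{lemma}\label{lem:generic}
Let $X$ be separable and $L$-embedded, $A\sbs X$ bounded, and $\eta>0$. Then
\[D(A,\eta)\coloneqq\Big\{x\in X\colon\sup_{a\in A}\rho_{tx}(a)<\wk_X(A)+\eta\ \text{ for some }t>0\Big\}\]
is open and dense in $X$.
\end{lemma}

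\begin{proof}
For fixed $t$ the supremum is Lipschitz in $x$, so the set is open. Let $U\sbs X$ be non-empty and open, and write $C\coloneqq C(B_{X^*})$. By Theorem \ref{thm:truncation} and (W1), there are a reflexive space $R$ and an operator $T\colon R\to C$ with $A\sbs T(B_R)+\wk_X(A)B_C$.

The map $x\mapsto\{f\in B_{C^*}\colon f(x)=\|x\|\}$ is an usco from $X$ to $(B_{C^*},w^*)$. Let $F$ be a minimal usco contained in it. The bounded set $T^*(F(U))$ lies in a reflexive space, so it has non-empty slices of arbitrarily small diameter. Hence there is a weak$^*$ open $V\sbs C^*$ such that $F(U)\cap V$ is non-empty and $T^*(F(U)\cap V)$ has diameter less than $\eta$.

Some point of $U$ is mapped by $F$ into $V$. Otherwise, removing $V$ from the values of $F$ on $U$ would give a strictly smaller usco. By upper semicontinuity, $F(U')\sbs V$ for some non-empty open $U'\sbs U$.

Take $x\in U'$, and $t$ so large that $x\pm A/t\sbs U'$. Given $a\in A$, pick $f_\pm\in F(x\pm a/t)$. Then
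\[2\rho_{tx}(a)=f_+(tx+a)+f_-(tx-a)-2t\|x\|\le(f_+-f_-)(a)\le\eta+2\wk_X(A).\]
So $x\in U\cap D(A,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DP}]
With $(A_j)$ as in Corollary \ref{cor:cofinal}, let $D\coloneqq\bigcap_{j,n}D(A_j,1/n)$. This is a dense $G_\delta$ set by Lemma \ref{lem:generic} and Baire's theorem. Let $e\in D$ and let $A$ be bounded. The limit in the statement exists by monotonicity in $t$. By \eqref{eq:easy} and the definition of $D$,
\[\wk_X(A)\le\lim_{t\to\infty}\sup_{a\in A}\rho_{te}(a)\le\inf\{\wk_X(A_j)\colon A\sbs A_j\}=\wk_X(A).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:general}
If $X$ is any $L$-embedded Banach space and $A\sbs X$ is bounded, then
\[\wk_X(A)=\inf_{x\in X}\sup_{a\in A}\rho_x(a).\]
\end{corollary}

\begin{proof}
In view of \eqref{eq:easy}, it suffices to show that $\wk_X(A)\ge c$ whenever $c$ is smaller than the right-hand side. Start with $Y_1=\{0\}$. Given a separable ideal $Y_n$, choose for each $x$ in a countable dense subset of $Y_n$ a point $a\in A$ with $\rho_x(a)>c$. Let $Y_{n+1}$ be a separable ideal containing $Y_n$ and these points.

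Then $Y\coloneqq\overline{\bigcup_nY_n}$ is a separable ideal, and $\sup_{a\in A\cap Y}\rho_x(a)\ge c$ for every $x\in Y$. Lemma \ref{lem:ideal} and Theorem \ref{thm:DP} give $\wk_X(A)\ge\wk_Y(A\cap Y)\ge c$.
\end{proof}

The predual of a von Neumann algebra is $L$-embedded, and there $\omega$ and $\wk$ coincide by \cite[Theorem 4.1]{HKPP}. We thus obtain the formula announced in the introduction.

\begin{corollary}\label{cor:trace}
Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tr$, and let $X=L_1(\mathcal M,\tr)$. For every bounded $A\sbs X$,
\[\omega_X(A)=\inf_{x\in X}\ \sup_{a\in A}\ \tr\Big(\frac{|x+a|+|x-a|}{2}-|x|\Big).\]
\end{corollary}

\end{document}
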